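\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\var}{\mathrm{var}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hp}{\widehat{\phi^{\prime}}}

\begin{document}

\title{Joint Statistics of Intensity and Delay Time of Localized Waves
in Absorbing Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The joint distribution of the intensity and the single-channel delay time is
derived for an absorbing random waveguide with many modes, at any ratio of
sample length to localization length. The variance of the delay time at fixed
intensity is proportional to $F(I)/[IP(I)]$, where $P$ is the probability
density of the intensity and $F$ is the probability of exceeding $I$. This
gives the $1/I$ law of diffusive waves, and it mimics over two decades the
$I^{-1/4}$ law measured for localized microwaves. Two exact relations, valid
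for any number of modes, express the conditional mean and variance of the
complex delay time through static statistics. The correlation between delay
and intensity is shown not to be equivalent to the static test of localization.
\end{abstract}

\maketitle

Relative fluctuations of transmission keep growing as a disordered waveguide
is made longer than the localization length $\xi$. They do so even when the
sample absorbs, and for this reason they are used to recognize photon
localization \cite{Nature}. Their static theory is well developed
\cite{RMP}. When the absorption length $L_a$ is much shorter than $\xi$,
Brouwer solved the entire crossover from diffusion to localization, in which
the total transmission becomes log-normal \cite{Brouwer}. The intensity is the
total transmission times an independent Rayleigh factor \cite{Kogan,Field}.
Much less is known about the time that the transmitted wave spends in the
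sample.

The field transmitted from mode $a$ to mode $b$,
$t_{ab}=\sqrt{I}\exp(i\phi)$, defines the delay time $\phi'=d\phi/d\omega$.
A caret will denote normalization to the ensemble average. For diffusive
waves, $\hp$ at fixed $\hI$ is gaussian, with unit mean and variance
$Q/2\hI$, where $Q$ depends on absorption \cite{Azi,Bart}. For localized
microwaves, Chabanov and Genack \cite{CG} measured a non-gaussian conditional
distribution, with a mean that rises with $\hI$ and a variance
$0.4/\hI^{1/4}$ for $\hI>0.5$. They fitted the distribution of the weighted
delay time $W=I\phi'$ by a stretched exponential of power $1/3$, and proposed
$\langle\hI\hp\rangle>1.1$ as a test of localization. The theory of delay
times of localized waves has dealt mainly with reflection
\cite{TC,BB,SBB,GT,Fyodorov}. In transmission without absorption, Schomerus
found the distribution of $\phi'$ exactly for one mode and heuristically for
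several \cite{Schomerus}; see also \cite{Bolton}. For absorbing systems,
complex delay times and their universal tails have been studied
\cite{Chen,Shaibe}, and the first non-gaussian correction to diffusion theory
is known \cite{Bart}. We know of no theory of the joint distribution of $I$
and $\phi'$ in a multimode waveguide with $L\gtrsim\xi$.

In this Letter, we derive that distribution for $L_a\ll\xi$ and arbitrary
$L/\xi$. The diffusive statistics are deformed by a single parameter, which is
fixed by the variance of the total transmission. The conditional variance of
the delay time follows in closed form, and shows how an exponent close to
$1/4$ can arise as an effective one. We then obtain two relations that need no
assumption on $L_a$, $\xi$, or the number of modes, and use them to examine
the dynamical test of localization.

We use the isotropic model of a reciprocal waveguide with $N$ modes
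\cite{Brouwer}, with the frequency dependence of Refs.~\cite{BB,GT}. The mean
free path and the group velocity are set to unity, so that $\xi=N+1$. Uniform
absorption makes the frequency complex, $z=\omega+i\gamma$, with $\gamma>0$.
Let $t$ be the vector of amplitudes transmitted through a length $x$ from mode
$a$, and let $r=r^T$ be the reflection matrix seen from the output side.
Adding a thin slice gives the It\^o equations
\begin{align}
dr&=(2iz-1)\,r\,dx+dB-r\,dB^\dagger r, \label{r}\\
dt&=(iz-\tfrac12)\,t\,dx-r\,dB^\dagger t, \label{t}
\end{align}
with $r=0$ and $|t|=1$ at $x=0$. The noise is complex and symmetric, with
$dB_{ij}dB_{kl}=0$ and
$dB_{ij}dB^*_{kl}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})dx/\xi$.
Writing $\tr\equiv\xi^{-1}\mathrm{Tr}$, we have for any matrix $M$
\begin{equation}
dB\,M\,dB^\dagger=dB^\dagger M\,dB=(\tr M+M^T/\xi)\,dx. \label{rule}
\end{equation}
Forward scattering only rotates the modes and has been transformed away. It
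reappears at the output as $t_{ab}=f^Tt(L)$, where $f$ is a uniformly random
unit vector, independent of $B$ and of $z$. A shift of $\omega$ is undone by
rotating the phase of $dB$, so we set $\omega=0$ after differentiating.

The parameters of the result are
\begin{gather}
\mu=1+2\gamma,\qquad \alpha=\sqrt{\mu^2-1}=1/L_a,\nonumber\\
\tau=\frac{\mu L}{\alpha},\qquad \sigma^2=\frac{L}{\alpha^3},\qquad
v=\frac{L}{2(1+\gamma)\xi}, \label{par}
\end{gather}
and $Q=\sigma^2/\tau^2$. For $\gamma\ll1$, these give $Q=L_a/L$ and
$v=L/2\xi$. We shall show that, as $N\to\infty$ at fixed $\gamma$ and
$L/\xi$,
\begin{equation}
\left(\hI,\ \frac{\phi'-\tau}{\sigma}\right)\longrightarrow
\left(A|g|^2,\ \zeta\sqrt{V/2}\right) \label{main}
\end{equation}
in distribution, where
\begin{align}
A&=e^{w_1(v)-v/2},\qquad
V=\frac1v\left[U+\frac{Y(v)}{|g|^2}\right],\label{AV}\\
Y(u)&=\int_0^u e^{w(u)-w(u')-(u-u')}\,du',\label{Y}
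\end{align}
with $U=\int_0^vY\,du$ and $w=w_2-w_1$. Here $w_1$ and $w_2$ are standard
Brownian motions, $g$ is a standard complex gaussian, $\zeta$ is a standard
real gaussian, and all four are independent. The variable $A$ is the
normalized total transmission $s_a$, so that $v=\ln[1+\var(s_a)]$. The law of
$A$ is that of Ref.~\cite{Brouwer}, whose method of evolution equations for
traces we extend to the frequency derivative.

The derivation separates fast variables, which relax over a length independent
of $N$, from slow ones, which evolve over $\xi$. In a stochastic equation,
$O(y)$ will stand for a drift and a noise amplitude bounded by a constant
times $y$. Constants depend only on $\gamma$ and $L/\xi$. Passivity gives
$\|r\|\le1$ for $\mathrm{Im}\,z>0$, and Cauchy's estimate then gives
$\|r'\|\le1/\gamma$. One elementary bound is used repeatedly. Suppose that
$dh=(-\Lambda h+j)dx$ plus a noise of variance $D\,dx$, with
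$\mathrm{Re}\,\Lambda\ge\Lambda_0>0$. Then It\^o's formula gives
\begin{equation}
\frac{d}{dx}\langle|h|^2\rangle\le-\Lambda_0\langle|h|^2\rangle
+\frac{\langle|j|^2\rangle}{\Lambda_0}+\langle D\rangle. \label{relax}
\end{equation}

We begin with the reflection matrix. Let $C=\tr r(z_2)^\dagger r(z_1)$ and
$\mu_{12}=1-i(z_1-z_2^*)$. Equations (\ref{r}) and (\ref{rule}) give
\begin{equation}
dC=(1-2\mu_{12}C+C^2)\,dx+O(1/\xi). \label{C}
\end{equation}
Let $\rho_{12}=\mu_{12}-(\mu_{12}^2-1)^{1/2}$ be the root of the drift inside
the unit circle. The difference $C-\rho_{12}$ relaxes at the rate
$2\mu_{12}-C-\rho_{12}$, whose real part is at least
$2\,\mathrm{Im}(z_1+z_2)$. By Eq.~(\ref{relax}), $C\approx\rho_{12}$, where
$\approx$ denotes a root-mean-square error $O(e^{-cx}+1/\xi)$ for some $c>0$.
This holds uniformly for $z_1$ and $z_2$ near $z$, so Cauchy's formula allows
us to differentiate it. With $R=r^\dagger r$, $R_n=\tr R^n$, and
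$\rho=\mu-\alpha$, we obtain
\begin{equation}
R_1\approx\rho,\quad \tr r^\dagger r'\approx i\Big(\frac{\mu}{\alpha}-1\Big),
\quad \tr r'^\dagger r'\approx\frac1{\alpha^3}. \label{traces}
\end{equation}
We also need $R_2$. The matrix $R$ has the drift $1-2\mu R+R_1R+R^2/\xi$ and
the noise $r^\dagger dB\,(1-R)+\mathrm{H.c.}$, whence
\begin{equation}
dR_2=4\,[R_1(1-R_1)-(\mu-R_1)R_2]\,dx+O(1/\xi).
\end{equation}
Since $\mu-R_1\ge2\gamma$, it follows that $R_2\approx\rho(1-\rho)/\alpha$.
Using $2\alpha=1/\rho-\rho$, we find
\begin{equation}
\tr(1-R)^2\approx2\alpha\kappa,\quad
\kappa\equiv\frac{\rho}{(1+\rho)^2}=\frac1{4(1+\gamma)}. \label{kappa}
\end{equation}

We next remove the mean attenuation and the mean delay, by defining
\begin{equation}
Z=e^{\int_0^x(R_1-\mu)dx'},\quad
\theta=\int_0^x(1-i\,\tr r^\dagger r')\,dx'.
\end{equation}
Equation (\ref{traces}) gives $\theta(L)=\tau+O(1)$ in mean square. To control
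$Z$, note that the drift of $R_1$ is exactly
$(R_1-\rho)(R_1-1/\rho)+(R_2-1)/\xi$. Therefore
\begin{equation}
d\ln(1-\rho R_1)=\left[R_1-\rho-\frac{\rho\,(R_2-1)}{\xi(1-\rho R_1)}\right]dx,
\end{equation}
up to a drift $O(\xi^{-2})$ and a noise $O(\xi^{-1})$. On integration,
$\ln Z(L)+\alpha L$ becomes a sum of bounded terms that tend to constants and
a martingale whose quadratic variation is $O(1/\xi)$. Hence
$Z(L)e^{\alpha L}$ tends to a positive constant, with all moments bounded.

The field and its derivative are now combined in the $N\times2$ matrix
\begin{equation}
T=Z^{-1/2}\big(t,\ \epsilon\,(t'-i\theta t)\big),\quad
\epsilon^2=\frac{v}{\sigma^2}=\frac{2\kappa\alpha^3}{\xi}.
\end{equation}
Let $E$ be the $2\times2$ matrix whose only nonzero entry is $E_{12}=1$.
Equation (\ref{t}) and its derivative read
\begin{multline}
dT=-\tfrac12R_1T\,dx-r\,dB^\dagger T\\
-\epsilon\,[\,r'dB^\dagger+(\tr r^\dagger r')\,dx\,]\,TE. \label{T}
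\end{multline}
Put $S=r^\dagger T$, and form the $2\times2$ matrices $G=T^\dagger T$,
$K=S^\dagger S$, and $J=T^TS$. The last two are $O(|G|)$, with
$|G|=\mathrm{Tr}\,G$. When Eq.~(\ref{rule}) is applied to $G$, the drifts of
order $1$ and $\epsilon$ cancel, by the choice of $Z$ and $\theta$. There
remains
\begin{multline}
dG=[\,K/\xi+\epsilon^2(\tr r'^\dagger r')\,G_{11}E^\dagger E\\
+O(\epsilon^3|G|)\,]\,dx+dm. \label{G}
\end{multline}
The noise is $dm=-T^\dagger r\,dB^\dagger T+\mathrm{H.c.}$ to leading order in
$\epsilon$, and has the covariance
\begin{multline}
dm_{ij}\,dm_{kl}=[\,K_{il}G_{kj}+K_{kj}G_{il}\\
+O(|J|^2+\epsilon|G|^2)\,]\,dx/\xi. \label{cov}
\end{multline}
The drift of $G$ is thus $O(|G|/\xi)$ and its noise is $O(|G|/\sqrt{\xi})$.
All moments of $G$ therefore stay bounded for $x\le L$, and $G$ is slow.

The matrices $K$ and $J$ are fast. From Eqs.~(\ref{r}) and (\ref{T}),
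\begin{multline}
dS=(\tfrac12R_1-\mu)S\,dx+(1-R)\,dB^\dagger T\\
-r^\dagger dB\,S+O(\epsilon|G|^{1/2}).
\end{multline}
One more use of Eq.~(\ref{rule}) gives, up to $O(\epsilon|G|)$,
\begin{align}
dK&=[-2(\mu-R_1)K+G\,\tr(1-R)^2\,]\,dx,\\
dJ&=-(\mu-R_1)J\,dx.
\end{align}
The difference $K-\kappa G$ relaxes at a rate of at least $4\gamma$. Its source
is $G$ times $\tr(1-R)^2-2\kappa(\mu-R_1)$, a bounded coefficient that is
$\approx0$ by Eqs.~(\ref{traces}) and (\ref{kappa}). The Cauchy--Schwarz
inequality, the moment bounds, and Eq.~(\ref{relax}) now show that
$\langle|K-\kappa G|^2\rangle$ and $\langle|J|^2\rangle$ are
$O(e^{-cx}+1/\xi)$.

We can now pass to the limit in the slow coordinate $u=2\kappa x/\xi$, which
runs from $0$ to $v$. The moment bounds make the processes $G(u)$ tight
\cite{EK}. Replacing $K$ by $\kappa G$, $J$ by $0$, and $\tr r'^\dagger r'$ by
$\alpha^{-3}$ in Eqs.~(\ref{G}) and (\ref{cov}) produces errors whose integrals
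vanish in the mean. Every limit point therefore satisfies
\begin{gather}
dG=(\tfrac12G+G_{11}E^\dagger E)\,du+dm,\nonumber\\
dm_{ij}\,dm_{kl}=G_{il}G_{kj}\,du, \label{limit}
\end{gather}
with $G(0)=\mathrm{diag}(1,0)$. To solve this, set $A=e^{-u/2}G_{11}$,
$X=G_{12}/G_{11}$, and $Y=\det G/G_{11}^2$. In the basis $(1,0)$, $(-X,1)$,
the matrix $G$ is $\mathrm{diag}(G_{11},G_{11}Y)$ and the independent entries
of $dm$ are uncorrelated. It\^o's formula gives
\begin{gather}
dA=A\,dw_1,\qquad dX=\sqrt{Y}\,dw_3,\nonumber\\
dY=du+Y(dw_2-dw_1). \label{sde}
\end{gather}
The Brownian motions are independent, and $w_3$ is complex, with
$|dw_3|^2=du$. The solution is unique, so $G$ converges, and $A$ and $Y$ are
given by Eqs.~(\ref{AV}) and (\ref{Y}).

It remains to project on the output mode. The second column of $T$ is $X$
times the first, plus an orthogonal vector of squared length $G_{11}Y$. The row
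$\sqrt N f^TT$ therefore tends to $\sqrt{G_{11}}\,(g,\ Xg+\sqrt Y\tilde g)$,
where $g$ and $\tilde g$ are independent standard complex gaussians. Since all
moments are bounded, $\hI\to A|g|^2$, and
\begin{equation}
\frac1\sigma\left(\frac{t'_{ab}}{t_{ab}}-i\tau\right)\longrightarrow
\frac{X+\sqrt Y\,\tilde g/g}{\sqrt v}. \label{complex}
\end{equation}
For given $w_1$, $w_2$, and $g$, the right side is a circular complex gaussian
of variance $V$. Its imaginary part gives Eq.~(\ref{main}), which completes the
derivation.

We turn to the properties of this limit law, starting with the distribution of
$y=(\phi'-\tau)/\sigma$ alone. For $v\to0$ we have $V\to1/\hI$. The density of
$y$ is then that of $\mathrm{Im}(\tilde g/g)$, namely
$\frac12(1+y^2)^{-3/2}$, which is the diffusive result \cite{Bart}. For any
$v$, this variable enters with the scale $[Y(v)/v]^{1/2}$. Since
$\langle Y(v)\rangle=v$ and all moments of $U$ and $Y$ are finite,
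localization leaves the tail $\mathrm{Prob}(|y|>y_0)\sim1/(2y_0^2)$ unchanged.

The core of the distribution does change. The process $Y$ obeys the same
equation as the Wigner delay time of a lossless chain \cite{TC}. It increases
in law to the inverse of a unit exponential variable \cite{Dufresne}, so that
$\mathrm{Prob}(Y>Y_0)\le1/Y_0$. Consider
\begin{equation}
d\Big(Y\ln\frac Yv\Big)=\Big(Y+1+\ln\frac Yv\Big)du
+Y\Big(1+\ln\frac Yv\Big)dw.
\end{equation}
By Doob's inequality, $Y$ stays below $kv$ with probability at least $1-1/k$.
Stopped at that level, the integrated noise has variance $O(v^2)$, by the tail
bound. Also $\int_0^v\langle|\ln Y|\rangle du=O(v)$. Integration then gives
$U=v\ln v+O(v)$ in probability, or $V/\ln v\to1$. Deep in the localized
regime, the delay time thus becomes gaussian, with variance
$\frac12\sigma^2\ln v$.

At fixed intensity, $V$ still fluctuates whenever $v>0$. The conditional
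distribution of the delay time is therefore a mixture of gaussians, with
kurtosis above 3. Its variance can be found exactly. For $s>0$, averaging over
$g$ gives
\begin{equation}
\langle\hI^sV\rangle=\frac{\Gamma(s)}{v}\,\big\langle A^s\,[\,sU+Y(v)\,]\big\rangle.
\end{equation}
The weight $A^s$ gives $w_1$ a drift $s$, so the drift of $Y$ becomes $1-sY$.
The weighted mean of $sU+Y(v)$ is then $v$, and
\begin{equation}
\langle\hI^sV\rangle=\Gamma(s)\langle A^s\rangle=\frac{\langle\hI^s\rangle}{s}
=\int_0^\infty\hI^{s-1}F(\hI)\,d\hI,
\end{equation}
where $F$ is the probability of exceeding a given intensity. Inverting the
Mellin transform, we arrive at
\begin{equation}
\var(\hp)_{\hI}=\frac{Q}{2H},\qquad
H\equiv\frac{\hI P(\hI)}{F(\hI)}=-\frac{d\ln F}{d\ln\hI}. \label{var}
\end{equation}
Here $F=\langle\exp(-\hI/A)\rangle$ is a single gaussian integral. The Rayleigh
distribution has $H=\hI$, which restores the diffusive law. More generally, in
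any range where $F$ resembles $\exp(-\mathrm{const}\times\hI^\nu)$, the
variance falls as $\hI^{-\nu}$.

For $\hI\to0$, $H\simeq e^v\hI$. At larger intensities, the saddle-point
approximation to the integral \cite{Asmussen} is
$\ln F\simeq-(\lambda^2+2\lambda)/2v-\frac12\ln(1+\lambda)$, which gives
\begin{equation}
H\simeq\frac\lambda v+\frac{\lambda}{2(1+\lambda)^2},\qquad
\lambda e^\lambda=v\,e^{v/2}\,\hI. \label{H}
\end{equation}
The local exponent is $\nu\simeq1/(1+\lambda)$. It drifts slowly towards zero,
and the variance ultimately falls only as $Qv/(2\ln\hI)$. The 90-cm sample of
Ref.~\cite{CG} had $\var(s_a)=7.1$, corresponding to $v=2.09$. For this value,
Eq.~(\ref{H}) gives $H=0.80\,\hI^{1/4}$ to within 8\% over
$0.5\le\hI\le100$ (Table~\ref{tab}). The measured exponent is thus obtained
from a static quantity, without a fit.

\begin{table}
\caption{Values of Eq.~(\ref{H}) for $v=\ln8.1$.\label{tab}}
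\begin{ruledtabular}
\begin{tabular}{lcccc}
$\hI$ & 0.5 & 1 & 10 & 100\\ \hline
$\lambda$ & 1.05 & 1.43 & 2.99 & 4.82\\
$H$ & 0.62 & 0.80 & 1.52 & 2.37\\
$H/\hI^{1/4}$ & 0.74 & 0.80 & 0.86 & 0.75
\end{tabular}
\end{ruledtabular}
\end{table}

This comparison is an extrapolation. The measured amplitude would require
$Q\simeq0.6$, so that $Qv\simeq L_a/2\xi$ is not small in that sample. The
limit law does not contain the observed asymmetry, the rise of the mean delay,
or the persistence of the exponent $1/4$ at low intensity. It is therefore
useful to know which part of Eq.~(\ref{var}) survives outside the limit.

Consider any passive random medium with uniform absorption, in which the
distribution of $I$ does not depend on $\omega$. This is exact in our model for
all $N$, $L$, and $\gamma$. We assume only that $\eta=\ln I$ has a smooth
positive density $p$ at the level considered. Causality makes $t_{ab}(z)$
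analytic, so $\eta$ is harmonic away from zeros of the field, with
\begin{equation}
\partial_\gamma\eta=-2\phi',\qquad
\partial_\omega\eta=2\,\mathrm{Re}\,(t'_{ab}/t_{ab}).
\end{equation}
The first of these is the familiar use of absorption as a clock
\cite{Doron,BB}. Let $h(\eta)$ be smooth and vanish for large negative $\eta$.
Then $h$ has bounded derivatives in $z$, which commute with the average.
Since $\langle h\rangle$ is independent of $\omega$,
\begin{equation}
\partial_\gamma\langle h\rangle=-2\langle h'\phi'\rangle,\quad
\partial_\gamma^2\langle h\rangle=4\langle h''\,|t'_{ab}/t_{ab}|^2\rangle,
\end{equation}
and $\langle h'\,\partial_\omega\eta\rangle=0$. Now let $h$ tend to a step at
$\eta_0$ in the first identity, and to the ramp $(\eta-\eta_0)_+$ in the
second, as in the Jensen--Cartan formula of complex analysis. With
$\Phi=\langle(\eta-\eta_0)_+\rangle$, this gives
\begin{equation}
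\langle\phi'\rangle_I=-\frac{\partial_\gamma F}{2p},\qquad
\langle|t'_{ab}/t_{ab}|^2\rangle_I=\frac{\partial_\gamma^2\Phi}{4p},
\label{raw}
\end{equation}
while $\langle\partial_\omega\eta\rangle_I=0$.

These relations simplify when written at fixed probability. Let $\eta_q$ be the
level exceeded with probability $q$, and let $\bar\eta_q$ be the average of
$\eta$ above that level. Then $\partial_\gamma\eta_q=\partial_\gamma F/p$ and
$q\bar\eta_q=\Phi(\eta_q)+q\eta_q$. Because $\partial\Phi/\partial\eta_0=-F$,
two derivatives at fixed $q$ give
$q\,\partial_\gamma^2\bar\eta_q=\partial_\gamma^2\Phi-(\partial_\gamma F)^2/p$.
At $\ln I=\eta_q$, Eq.~(\ref{raw}) becomes
\begin{gather}
\langle\phi'\rangle_I=-\tfrac12\,\partial_\gamma\eta_q, \label{mean}\\
\var(\phi')_I+\var(\partial_\omega\ln|t_{ab}|)_I
=\frac{\partial_\gamma^2\bar\eta_q}{4H}. \label{sum}
\end{gather}

Equation (\ref{mean}) shows that the delay rises with intensity precisely where
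absorption compresses the distribution of $\ln I$. Equation (\ref{sum}) shows
that the factor $1/H$ is general. It also checks our limit law. There
$\bar\eta_q\simeq-\alpha L$ and $-\frac14L\,\partial_\gamma^2\alpha=\sigma^2$,
while the two terms on the left are equal by Eq.~(\ref{complex}). This
reproduces Eq.~(\ref{var}). Both exact relations can be tested on measured
field spectra, because $\gamma$ can be varied afterwards by multiplying the
time response by an exponential \cite{Nature}.

Finally, we consider the weighted delay time and the correlation test. The
singularities of $\eta$ at zeros of the field are integrable, so
$\langle\phi'\rangle=-\frac12\partial_\gamma\langle\ln I\rangle$. Likewise
$\langle W\rangle=-\frac12\partial_\gamma\langle I\rangle$, and hence
\begin{equation}
\langle\hI\hp\rangle=
\frac{\partial_\gamma\ln\langle I\rangle}{\partial_\gamma\langle\ln I\rangle}.
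\label{test}
\end{equation}
The dynamical ratio is thus determined by static averages. Both
$\ln\langle I\rangle$ and $\langle\ln I\rangle$ are subharmonic in $z$ and
independent of $\omega$, so they are convex in $\gamma$. In the limit of
Eq.~(\ref{main}), the estimates for $Z$ and $G$ show that both equal
$-\alpha L+O(\ln N)$. For convex functions with a smooth limit, the derivatives
converge as well. It follows that $\langle\phi'\rangle$ and
$\langle W\rangle/\langle I\rangle$ are both asymptotic to $\tau$, which
justifies normalizing by $\tau$ in Eq.~(\ref{var}). It also follows that
$\widehat W$ has the same limit law as $\hI$. Its tail is then governed by the
same drifting exponent $\nu$, and is not a true stretched exponential.
Moreover,
\begin{equation}
\langle\hI\hp\rangle\to1,\qquad \var(\hI)\to2e^v-1.
\end{equation}
The static threshold $\var(\hI)=7/3$ is crossed at $v=\ln(5/3)$, while the
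dynamical threshold 1.1 is not reached for any $v$. The correspondence between
the two found in Ref.~\cite{CG} therefore does not extend to all absorbing
samples.

In conclusion, we have obtained the joint distribution of intensity and delay
time throughout the crossover from diffusion to localization, in a many-mode
waveguide with $L_a\ll\xi$. Diffusive delay statistics fail once $L$ approaches
$\xi$, even though absorption dominates the attenuation. The conditional
variance is set by the logarithmic slope of the cumulative intensity
distribution, which yields an effective exponent near $1/4$ at the measured
strength of fluctuations. The full distribution for $L_a\gtrsim\xi$ is not
obtained here, but it must satisfy the exact relations (\ref{mean}),
(\ref{sum}), and (\ref{test}).

\end{document}
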